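# INVERSE CHAOS SYNCHRONIZATION BEYOND THE KRASOVSKII–LYAPUNOV BOUND IN IKEDA SYSTEMS WITH MODULATED MULTIPLE TIME DELAYS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The known stability condition for inverse synchronization of two-feedback Ikeda systems is $|m_3|+|m_4|<\alpha$, where $m_{3,4}$ are the slave's feedback strengths and $\alpha$ is the relaxation rate. Suppose that an arbitrary bounded delay modulation is produced by a jittered sample-and-hold device with hold times at most $h$. We prove that the condition can then be replaced by $m_3^2+m_4^2<2\alpha^2\coth(\alpha h/2)$, for all large master gains outside narrow windows. Synchronization is global, exponential and almost sure, and the master has a positive Lyapunov exponent. Thus an arbitrarily small ripple on the delays permits arbitrarily large slave gains. The new bound is optimal for $\alpha h\le 1/3$.

PACS number(s): 05.45.Xt, 05.45.Vx, 02.30.Ks

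Key words: inverse synchronization, random delay modulation, Lyapunov exponent, Ikeda model.

## I. INTRODUCTION

Communication based on chaos synchronization [1] needs a chaotic transmitter and a receiver that locks to it. Delay equations such as the Ikeda model [2] are common choices of transmitter. Their delays are often modulated, periodically, chaotically or at random, to hide them from an eavesdropper [3,4].

Shahverdiev [5] studied inverse synchronization, $y=-x$, of Ikeda systems with two feedbacks. For constant delays that paper gives the local stability condition $|m_3|+|m_4|<\alpha$. For modulated delays it offers a conjecture supported by simulation.

The related analytical criteria [4,6–8] also make the damping, or an added controller, dominate the absolute value of the delayed feedback. For example, the recent criterion of Li and Li [8] for $\dot u\le-\alpha u+b(t)\sup_{[t-r,t]}u$ is $\sup_t\int_0^te^{-\alpha(t-s)}b(s)\,ds<1$. If the master's phase is equidistributed, $|\cos x|$ has mean $2/\pi$, so this criterion cannot reach beyond $|m_3|+|m_4|=\pi\alpha/2$. Yet simulations with one feedback show synchronization up to a slave gain of $2.88\alpha$ [6].

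Here we prove inverse chaos synchronization for arbitrarily large slave gains, by exploiting cancellation in the feedback. Three earlier ideas enter:

- Sample-and-hold feedback is a sawtooth modulation of the delay [9].
- Fluctuating coefficients in a linearized delay equation can be modelled as multiplicative noise [10].
- A little randomness makes Lyapunov exponents of strongly expanding maps accessible to proof [11,12].

We derive the required statistics of the master from its own equation, and we treat the full nonlinear error. To our knowledge the resulting criterion and its optimality are new.

## II. SYSTEM MODEL

The master $x$ and the slave $y$ obey the equations of [5],

$$\dot x=-\alpha x-m_1\sin x_{\tau_1}-m_2\sin x_{\tau_2},\tag{1}$$

$$\dot y=-\alpha y-m_3\sin y_{\tau_1}-m_4\sin y_{\tau_2}+K\sin x_{\tau_3}.\tag{2}$$

Here $\alpha>0$, $x_\tau=x(t-\tau(t))$, and the initial histories are continuous and nonrandom. We take $\tau_3=\tau_1$. The case $\tau_3=\tau_2$ follows by exchanging the two loops.

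Put $\Delta=x+y$ and $g=\sin x+\sin y=2\sin(\Delta/2)\cos(x-\Delta/2)$. Adding (1) and (2) gives

$$\dot\Delta=-\alpha\Delta-m_3g_{\tau_1}-m_4g_{\tau_2}+(K-m_1+m_3)\sin x_{\tau_1}+(m_4-m_2)\sin x_{\tau_2}.$$

Hence $y=-x$ is invariant for all delays and histories exactly when

$$K=m_1-m_3,\qquad m_2=m_4.\tag{3}$$

The relation $K=m_1+m_3$ printed in [5] leaves a forcing term $2m_3\sin x_{\tau_1}$ and needs this sign correction; compare [6]. We assume (3) throughout. With $b_1=m_3$ and $b_2=m_4$, the exact error equation is

$$\dot\Delta=-\alpha\Delta-b_1g_{\tau_1}-b_2g_{\tau_2}.\tag{4}$$

We first record what holds with no information about the modulation. The argument is of the classical Halanay type [13].

**Proposition.** *The error tends to zero for all bounded measurable delays and all histories if and only if*

$$|m_3|+|m_4|\le\alpha.\tag{5}$$

*Proof.* Let $b=|m_3|+|m_4|$. The number $d=\limsup|\Delta|$ is finite, and variation of constants gives $\alpha d\le b\max_{|z|\le d}2|\sin(z/2)|$. If $b\le\alpha$, this forces $d=0$.

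If $b>\alpha$, take $x\equiv0$ and $a>0$ with $b\sin a>\alpha a$. Let $y$ run periodically between $-a$ and $a$ according to $\dot y=-\alpha y\pm b\sin a$. This solves (2) when each delay points to the latest extremum of $y$ of the appropriate sign. ∎

This proves the corrected conjecture of [5] under (5). It also shows that any further improvement must use properties of the modulation or of the master.

**Clocked modulations.** Fix $0<h_0<h$ and $T,\Lambda>0$. The clock ticks at $0=t_0<t_1<\dots$, and the hold times $h_k=t_{k+1}-t_k$ are independent and uniform on $[h_0,h]$. During *step* $k$, loop $j$ holds the value recorded at a past time $U_{j,k}$:

$$\tau_j(t)=t-U_{j,k},\qquad t_k\le t<t_{k+1},\quad j=1,2.\tag{6}$$

Given the clock, the $U_{j,k}$ are independent with densities $f_{j,k}$. Each $f_{j,k}$ depends on the clock only through $t_0,\dots,t_k$, is supported in $[t_k-T,t_k]$, and has total variation at most $\Lambda$ on $\mathbb R$.

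Any bounded measurable waveforms $\bar\tau_j(t)\ge0$ can be clocked in this way, by taking

$$U_{j,k}=t_k-\bar\tau_j(t_k)-h\xi_{j,k}\tag{7}$$

with independent $\xi_{j,k}$ uniform on $[0,1]$. This includes the sinusoidal and chaotic waveforms of [5] whenever they are nonnegative.

Define

$$\rho=\frac{m_3^2+m_4^2}{2\alpha^2}\tanh\frac{\alpha h}2,\qquad \Gamma=|m_1|\,\operatorname{dist}\!\Big(m_1+m_2,\ \alpha\big(\tfrac{3\pi}2+2\pi\mathbb Z\big)\Big).$$

A condition $\Gamma\ge\Gamma_0$ admits all large $|m_1|$ except for windows of width $O(1/|m_1|)$ spaced $2\pi\alpha$ apart. Call a master history *admissible* if $\alpha x(0)+(m_1+m_2)\sin x(0)\ne0$, that is, if $x(0)$ is not an equilibrium value. Infinitesimal perturbations $v$ of the master satisfy

$$\dot v=-\alpha v-m_1v_{\tau_1}\cos x_{\tau_1}-m_2v_{\tau_2}\cos x_{\tau_2}.\tag{8}$$

**Theorem 1.** *Suppose that $\rho<1$, that is,*

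$$m_3^2+m_4^2<2\alpha^2\coth(\alpha h/2).\tag{9}$$

*Let $\lambda>0$ satisfy $\lambda<\alpha(1-\rho e^{2\lambda(T+h)})$. There are $\Gamma_0,c>0$, depending only on $\alpha,m_3,m_4,h_0,h,T,\Lambda,\lambda$, such that the following holds when $\Gamma\ge\Gamma_0$, for every clocked modulation and every admissible master history.*

*(i) For every slave history, almost surely $\limsup_{t\to\infty}t^{-1}\ln|x(t)+y(t)|\le-\lambda$.*

*(ii) For every history of (8) with $v(0)\neq0$, almost surely $\liminf_{k\to\infty}t_k^{-1}\ln|v(t_k)|\ge c\ln|m_1|>0$.*

Region (9) strictly contains region (5) for every $h$, and it contains the disc $m_3^2+m_4^2\le4\alpha/h$. For $\alpha=4$, as in [5], and $h=0.01$, this disc has radius $40$, whereas (5) requires $|m_3|+|m_4|\le4$.

Some master gains must be excluded. At the centre of a window, (1) has an equilibrium with $\cos x=0$. It attracts nearby histories, so (ii) fails there.

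Under (7) we have $|\tau_j(t)-\bar\tau_j(t)|\le2h+|\bar\tau_j(t_k)-\bar\tau_j(t)|$ during step $k$. Taking $h$ small gives the following.

**Corollary.** *Let $\alpha>0$, $m_3$ and $m_4$ be arbitrary, and let $\bar\tau_{1,2}\ge0$ be bounded and uniformly continuous. There are random delays, uniformly as close to $\bar\tau_{1,2}$ as desired, for which (i) and (ii) hold with some $\lambda>0$ whenever $\Gamma$ is large enough.*

For $\alpha h\le1/3$, the right side of (9) cannot be increased.

**Theorem 2.** *Let $\alpha h\le1/3$ and $\rho>1$. There is a clocked modulation with maximal hold time $h$ such that, for all large enough $\Gamma$, every admissible master history and every slave history with $\Delta(0)\ne0$, the probability that $\Delta(t)\to0$ is zero.*

## III. STABILITY ANALYSIS

Write $m=|m_1|$, $D=\lceil T/h_0\rceil$, $x_k=x(t_k)$ and $\eta(r)=(1-e^{-\alpha r})/\alpha$. Since $\Gamma\le\pi\alpha m$, we may assume $\Gamma\ge1$ and $m\ge\max(1,|m_2|)$. Positive constants $c,C$ never depend on $m_1$ or on the histories.

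During step $k$,

$$x(t_k+r)=x_k+p_k\eta(r),\qquad p_k=-\alpha x_k-m_1\sin x(U_{1,k})-m_2\sin x(U_{2,k}).\tag{10}$$

Likewise $\Delta$ and $v$ are affine in $\eta(r)$, and hence monotone, on each step. For $k\ge D$ the times $U_{j,k}$ lie in steps $k-D,\dots,k-1$. Let $i(k)$ be the step containing $U_{1,k}$.

We write $\|z\|_k$ for the maximum of $|z|$ on $[t_k,t_{k+1}]$, and $\operatorname{osc}_kz$ for the oscillation of $z$ there. Let $\mathcal F_k$ be generated by $h_l,U_{1,l},U_{2,l}$ for $l<k$, and let $\mathcal G_k$ be generated by $\mathcal F_k$ and the whole clock. Given either of these, $U_{1,k}$ and $U_{2,k}$ are independent with densities $f_{j,k}\le\Lambda$. Also, $h_k$ is independent of $(\mathcal F_k,U_{1,k},U_{2,k})$.

### A. Near-cancellations are rare

The Turán–Nazarov inequality [14] states the following. If $Q$ is a linear combination of $n$ exponentials $e^{\mathrm i\omega s}$ with real frequencies, and $E$ is a subset of positive measure of an interval $I$, then $\sup_I|Q|\le(C_0|I|/|E|)^{n-1}\sup_E|Q|$, with $C_0$ absolute.

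Every function $Q(s)=a_0+(a_1+a_2s)\cos(\phi+ps)$ is a locally uniform limit of such combinations with $n\le5$. Therefore, uniformly in its parameters,

$$\big|\{s\in I:\ |Q(s)|<e^{-u}\sup\nolimits_I|Q|\}\big|\le Ce^{-u/4}|I|.\tag{11}$$

**Lemma 1.** *There are finite random variables $\chi_k\ge0$ $(k\ge0)$ and $\zeta_k\ge0$ $(k\ge D)$ such that*

$$\|z\|_{k+1}\ge|z(t_{k+1})|\ge e^{-\chi_k}\|z\|_k\qquad\text{for }z=\cos x,\ \Delta,\ v,\tag{12}$$

$$|p_k|\ge e^{-\zeta_k}m\operatorname{osc}_{i(k)}(\sin x),\qquad|\dot v(t_k+)|\ge e^{-\zeta_k}m\operatorname{osc}_{i(k)}(v\cos x).\tag{13}$$

*Almost surely, the averages of $\chi_k^2$ and of $\zeta_k^2$ over $k\le n$ have upper limits at most $C$. For $\chi_k$ the constant depends only on $\alpha,h_0,h$.*

*Proof.* Take the least nonnegative numbers satisfying (12) and (13).

Given $\mathcal F_k,U_{1,k},U_{2,k}$, each $z(t_k+r)$ has the form $Q(\eta(r))$, and $\eta(h_k)$ has a bounded density in $[0,\eta(h)]$. By (11), $\mathbb P(\chi_k>u\mid\mathcal F_k)\le Ce^{-u/4}$.

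Next condition on $\mathcal F_k$ and $U_{2,k}$. On the event $i(k)=i$, both $p_k$ and $\dot v(t_k+)$ have the form $Q(s)$, where $s=\eta(U_{1,k}-t_i)$ has a subprobability density at most $\Lambda e^{\alpha h}$. Apply (11), use $\sup|Q|\ge\frac12\operatorname{osc}Q$, and sum over the $D$ values of $i$. This gives $\mathbb P(\zeta_k>u\mid\mathcal F_k)\le Ce^{-u/4}$.

The bounds on the averages follow from the strong law for martingale differences with bounded variances. ∎

### B. The master moves fast most of the time

**Lemma 2.** *Let $R\ge1$ and $\varepsilon>0$. If $\Gamma$ is large enough and the master history is admissible, then almost surely $\{k:|p_k|<R\}$ has upper density at most $\varepsilon$.*

*Proof.* *Step 1: almost surely $p_k\ne0$ for $k\ge D$.* We claim that almost surely

$$\alpha x_k+m_1\sin x_i+m_2\sin x_{i'}\ne0\qquad(0\le i,i'\le k).\tag{14}$$

For $k=0$ this is admissibility. If $p_k=0$, then $x_{k+1}=x_k$ and (14) persists. If $p_k\neq0$, then $x_{k+1}$ has a conditional law without atoms, and each new expression is a nonconstant analytic function of $x_{k+1}$. This proves (14) by induction.

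Now let $k\ge D$. If a loop with nonzero gain reads from a step on which $x$ is not constant, its contribution to $p_k$ has no atoms. Otherwise $-p_k$ is one of the expressions (14). In both cases $p_k\neq0$ almost surely.

*Step 2: the master cannot linger at a zero of the cosine.* For $i\ge D$ put $\gamma=\max_{i-D\le l\le i}\|\cos x\|_l$. We claim that

$$m\gamma\ge c\sqrt\Gamma.\tag{15}$$

This is clear if $\gamma=1$. Otherwise, by continuity, throughout these steps $x$ stays within $\pi\gamma/2$ of a single zero $x_*$ of the cosine, and $|\sin x-\sin x_*|\le\gamma^2$. In particular $|p_i|\eta(h_0)\le\pi\gamma$. By (10) and the definition of $\Gamma$,

$$\Gamma/m\le|\alpha x_*+(m_1+m_2)\sin x_*|\le C\gamma+2m\gamma^2.$$

Multiplying by $m$ yields (15).

*Step 3: amplification.* On an interval $I$ of length $\ell\le1$,

$$\operatorname{osc}_I\sin\ge\tfrac{\ell}{12}\max\nolimits_I|\cos|.$$

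Indeed, the maximum is at least $\sin(\ell/2)\ge\ell/3$, so $|\cos|$ is at least half its maximum on a subinterval of length $\ell/6$. It follows that $\operatorname{osc}_i(\sin x)\ge c\min(1,|p_i|)\|\cos x\|_i$.

Combine this with (12), (13) and (15). For $k\ge2D$ we obtain

$$|p_k|\ge c\sqrt\Gamma\,e^{-Z_k}\min(1,|p_{i(k)}|),\qquad Z_k=\zeta_k+\sum_{l=k-2D}^{k-1}\chi_l.$$

Put $V_k=\ln^+(R/|p_k|)$ and $A=\ln(c\sqrt\Gamma/R)$, which is positive for large $\Gamma$. Since $\min(1,|p_i|)\ge e^{-V_i}$,

$$V_k\le(V_{i(k)}+Z_k-A)^+.\tag{16}$$

*Step 4: counting.* Let $W_n$ be the maximum of $V_k$, and $Y_n$ the sum of $Z_k$, over $nD\le k<(n+1)D$. Induction on $k$ within this block turns (16) into the Lindley-type recursion $W_n\le(W_{n-1}+Y_n-A)^+$ for $n\ge2$. Hence

$$A\,\mathbf 1_{\{W_n>0\}}\le W_{n-1}-W_n+Y_n.$$

Sum over $n$. By Step 1, $W_1$ is finite. By Lemma 1, the blocks with $W_n>0$ therefore have upper density at most $C/A$. This tends to zero as $\Gamma\to\infty$. ∎

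Call step $k\ge D$ *good* if $|p_i|\ge R$ for all $k-D\le i<k$, and *bad* otherwise. Whether step $k$ is good is determined by $\mathcal F_k$. For fixed $R$, Lemma 2 makes the upper density of bad steps as small as we wish.

### C. Proof of Theorem 1(i)

Let $k\ge D$ and $N_k=\max_{[t_{k-D},t_k]}|\Delta|$. This maximum is attained at one of $D+1$ ticks, and $\Delta$ has variation at most $2DN_k$ on the interval.

Suppose step $k$ is good. On each of the preceding $D$ steps, $\dot x$ is monotone and $|\dot x|\ge Re^{-\alpha h}$. Integrating by parts on each step gives, for $\psi$ of bounded variation and $n=1,2$,

$$\Big|\int_{t_{k-D}}^{t_k}\psi\,e^{\mathrm inx}\,du\Big|\le\frac CR\big(\sup|\psi|+\operatorname{Var}\psi\big).$$

Put $w=1-e^{-\mathrm i\Delta}$, so that $|w|\le|\Delta|$. Then

$$g=\operatorname{Im}(we^{\mathrm ix}),\qquad g^2=\tfrac12|w|^2-\tfrac12\operatorname{Re}(w^2e^{2\mathrm ix}).$$

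Taking $\psi=f_{j,k}w$ and $\psi=f_{j,k}w^2$, we find that $g_j=g(U_{j,k})$ satisfies

$$|\mathbb E(g_j\mid\mathcal G_k)|\le\frac{CN_k}R,\qquad\mathbb E(g_j^2\mid\mathcal G_k)\le\frac12\int f_{j,k}\Delta^2+\frac{CN_k^2}R.\tag{17}$$

For $t=t_k+r$ with $0<r\le h_k$, Eq. (4) gives

$$\Delta(t)=e^{-\alpha r}\Delta(t_k)-\eta(r)(b_1g_1+b_2g_2).$$

Here $g_1,g_2$ are conditionally independent. Moreover,

$$\eta(r)^2=\alpha^{-2}(1-e^{-2\alpha r})\tanh(\alpha r/2),\qquad\eta(r)\le\alpha^{-1}(1-e^{-2\alpha r}).$$

Put $\rho_j=b_j^2\tanh(\alpha h/2)/(2\alpha^2)$, so that $\rho_1+\rho_2=\rho$. Given $\varepsilon>0$, choose $R$ large. Squaring and using (17) shows that, on good steps and with $q_k=1$,

$$q_k\,\mathbb E(\Delta(t)^2\mid\mathcal G_k)\le e^{-2\alpha r}\Delta(t_k)^2+(1-e^{-2\alpha r})\Big[\sum_j\rho_j\int f_{j,k}\Delta^2+\varepsilon N_k^2\Big].\tag{18}$$

On every step $|g_j|\le N_k$, so $\Delta(t)^2\le2e^{-2\alpha r}\Delta(t_k)^2+C(1-e^{-2\alpha r})N_k^2$. Thus (18) also holds on bad steps, with $q_k=q:=\min(\frac12,\varepsilon/C)$.

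Let $\Theta(t)=\prod_{l=D}^kq_l$ for $t_k<t\le t_{k+1}$, and $\Theta(t)=1$ for $t\le t_D$. Define

$$S(t)=\mathbb E\big(\Theta(t)\Delta(t)^2\mid\text{clock}\big).$$

Multiply (18) by $\Theta(t_k)$ and average. The function $\Theta$ is nonincreasing and the $f_{j,k}$ are determined by the clock, so

$$S(t)\le e^{-2\alpha r}S(t_k)+(1-e^{-2\alpha r})\Big[\rho\sup_{[t_k-T,t_k]}S+\varepsilon(D+1)\sup_{[t_{k-D},t_k]}S\Big].\tag{19}$$

Choose $\nu>\lambda$ and $\varepsilon>0$ such that

$$\rho e^{2\nu(T+h)}+\varepsilon(D+1)e^{2\nu(D+1)h}\le1-\nu/\alpha.$$

This fixes $R$ and $q$ independently of $m_1$.

On $[0,t_D]$ we have $S(u)\le S_0e^{-2\nu u}$ for some nonrandom $S_0$. If this bound holds up to $t_k$, then (19) gives

$$S(t)\le S_0e^{-2\nu t}\Big[e^{-2(\alpha-\nu)r}+(1-\nu/\alpha)(1-e^{-2\alpha r})\Big]\le S_0e^{-2\nu t},$$

by concavity of $1-e^{-u}$. So the bound holds for all $t\ge0$.

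Consequently $\sum_{k\ge1}k^{-2}e^{2\nu t_k}\Theta(t_k)\Delta(t_k)^2$ has finite mean and is almost surely finite. Let $\bar d$ be the upper density of bad steps. Since $t_k\ge kh_0$ and $\Delta$ is monotone between ticks,

$$\limsup_{t\to\infty}\frac{\ln|\Delta(t)|}t\le-\nu+\frac{\bar d\,\ln(1/q)}{2h_0}.$$

By Lemma 2 the right side is at most $-\lambda$ when $\Gamma$ is large. ∎

### D. Proof of Theorem 1(ii)

Take $R\ge\max(1,8\pi/\eta(h_0))$ and consider a step $i$ with $|p_i|\ge R$. There $v$ is affine in $\eta(r)$. On the quarter of the range of $\eta(r)$ adjacent to the maximum of $|v|$, the function $v$ has constant sign and $|v|\ge\frac12\|v\|_i$. On the same quarter $\cos x$ takes both values $\pm1$. Hence $\operatorname{osc}_i(v\cos x)\ge\|v\|_i$.

Since $\|v\|_k\ge\frac12\eta(h_0)|\dot v(t_k+)|$, Eq. (13) gives

$$\|v\|_k\ge cm\,e^{-\zeta_k}\|v\|_{i(k)}\qquad\text{for good }k.\tag{20}$$

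Starting from step $n$, move backwards until the index is below $D$. From a good $k$ move to $i(k)$ and use (20). From a bad $k$ move to $k-1$ and use (12). The final norm is positive, by (12) and $v(0)\ne0$.

For large $\Gamma$ we have $cm>1$ and $\bar d\le\frac12$. At least $(n/2-o(n))/D$ moves then start from good steps, and each $\chi_k$ and $\zeta_k$ is used at most once. By Lemma 1,

$$\liminf_{n\to\infty} n^{-1}\ln|v(t_{n+1})|\ge\frac{\ln(cm)}{2D}-C.$$

As $t_n\le nh$, this proves (ii) for large $\Gamma$. The argument does not use (9). ∎

### E. Proof of Theorem 2

*The modulation.* Put $h_0=h-\sigma$, with $0<\sigma<h/2$. Group the steps into blocks $B_n=\{nL,\dots,(n+1)L-1\}$, and set

$$I_i=[t_{i+1}-\sigma,t_{i+1}],\qquad E_n=\bigcup_{i\in B_n}I_i.$$

For $k\in B_{n+1}$ let both $U_{j,k}$ be uniform on $E_n$. For $k\in B_0$ let them be uniform on $[-h,0]$. This is a clocked modulation with $T=2Lh$ and $\Lambda=2/\sigma$. Below, the constants $c,C$ do not depend on $L$.

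For $u\in I_i$ and $1\le J\le i+1$, variation of constants gives

$$\Delta(u)=e^{-\alpha(u-t_{i-J+1})}\Delta(t_{i-J+1})-\sum_{l=i-J+1}^i\sum_{j=1}^2a_lb_j\,g(U_{j,l}),\tag{21}$$

where $a_l=\int_{t_l}^{\min(u,t_{l+1})}e^{-\alpha(u-s)}ds\le\eta(h)$.

As $\sigma\to0$, $a_l\to\eta(h)e^{-\alpha h(i-l)}$ uniformly. Letting then $J\to\infty$, we get $\frac12\sum_{j,l}a_l^2b_j^2\to\rho$. Also, because $\alpha h\le1/3$,

$$a_l^2b_j^2\le2\rho(1-e^{-2\alpha h})<\rho.$$

We can therefore fix $\mu>1$, $\kappa>0$, $J$ and $\sigma$ so that $c_{jl}=a_lb_j/\mu$ always satisfy

$$|c_{jl}|\le1,\qquad\tfrac12\sum_{j,l} c_{jl}^2\ge1+4\kappa.\tag{22}$$

*An inequality for ideal phases.* The following linearization is in the spirit of the theory of smoothing transforms [15]. Let

$$F(z)=1-e^{-z^2/2}=\mathbb E_\xi(1-\cos\xi z),$$

with $\xi$ standard normal. Let $Z_{jl}$ be random variables with $\mathbb EF(Z_{jl})=\epsilon$, and let $\theta_{jl}$ be uniform angles, all independent. Put $Y_{jl}=c_{jl}Z_{jl}\cos\theta_{jl}$.

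The numbers $d_{jl}(\xi)=1-\mathbb E\cos\xi Y_{jl}$ lie in $[0,2]$ and are at most $C(1+\xi^2)\epsilon$. The $Y_{jl}$ are symmetric, and $|1-d|\le1-d+d^2$. So for every real $z_0$,

$$\mathbb EF\Big(z_0-\sum Y_{jl}\Big)\ge\mathbb E_\xi\Big(1-\prod|1-d_{jl}(\xi)|\Big)\ge\sum\mathbb EF(Y_{jl})-C\epsilon^2.$$

Concavity in $z^2$ gives $F(sz)\ge s^2F(z)$ for $|s|\le1$. By (22), the last sum is thus at least $(1+4\kappa)\epsilon$. Fix $0<\epsilon<F(1)/2$ with $C\epsilon\le\kappa$. Then

$$\mathbb EF\Big(z_0-\sum Y_{jl}\Big)\ge(1+3\kappa)\epsilon.\tag{23}$$

*The true phases are nearly ideal.* Call block $n$ *regular* if $|p_i|\ge R$ and $\|\Delta\|_i\le1/R$ for all $i\in B_n$. Fix the trajectory on such a block. Let $U$ be uniform on $E_n$ and let $\theta$ be an independent uniform angle. We claim that the total variation distance between the laws of $g(U)$ and $\Delta(U)\cos\theta$ tends to zero uniformly as $R\to\infty$.

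On each $I_i$, the phase $\varphi=x-\Delta/2$ moves at speed at least $cR$, and $\Delta$ is affine in $\varphi$. Cut the range of $\varphi$ at multiples of $2\pi$. Discard the incomplete periods, and those within $\sqrt R$ of a zero of this affine function. (It is not identically zero, by (12).) The discarded probability is $O(R^{-1/2})$.

On a remaining period, let $\Delta_*$ be the initial value of $\Delta$. Then $\Delta/\Delta_*$ and $2\sin(\Delta/2)/\Delta_*$ tend uniformly to $1$ in $C^1$ as functions of $\varphi$, and the conditional density of $\varphi$ tends uniformly to $1/2\pi$. Change variables on the two monotone branches of the cosine, omitting arbitrarily small neighbourhoods of its extrema. This shows that the laws of both $g(U)/\Delta_*$ and $\Delta(U)\cos\theta/\Delta_*$ tend in total variation to that of $\cos\theta$. Averaging over the periods proves the claim.

Fix $R$ so that the distance is at most $\kappa\epsilon/(2J)$.

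*Growth after a regular block.* By (12), $\Delta$ almost surely vanishes at no tick. So there is a unique scale $\ell_n>0$ such that the average of $F(\Delta/\ell_n)$ over $E_n$ equals $\epsilon$.

For $i\in B_{n+1}$, let $X_i\in[0,1]$ be the average of $F(\Delta/(\mu\ell_n))$ over $I_i$. Suppose that block $n$ is regular and $i-J+1\in B_{n+1}$. Given $\mathcal G_{i-J+1}$, the $2J$ variables $g(U_{j,l})$ in (21) are independent copies of $g(U)$. The claim and (23), with $Z_{jl}$ distributed as $\Delta(U)/\ell_n$, give

$$\mathbb E(X_i\mid\mathcal G_{i-J+1})\ge(1+2\kappa)\epsilon.$$

Each $X_i$ is $\mathcal G_{i+1}$-measurable, so the Azuma–Hoeffding inequality applies to each residue class of $i$ modulo $J$. For large $L$, after a regular block,

$$\mathbb P(\ell_{n+1}<\mu\ell_n\mid\mathcal G_{(n+1)L})=\mathbb P\Big(\frac1L\sum_{i\in B_{n+1}}X_i<\epsilon\ \Big|\ \mathcal G_{(n+1)L}\Big)\le Je^{-cL}.\tag{24}$$

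*Losses in the other cases.* Since $F(z)\le z^2/2$, we have $\ell_n\le C\max_{i\in B_n}\|\Delta\|_i$. By (11), $|\Delta|\ge c\|\Delta\|_i$ on at least half of $I_i$. Since $\epsilon<F(1)/2$, this gives $\ell_{n+1}\ge c\min_{i\in B_{n+1}}\|\Delta\|_i$. Therefore (12) yields, for every $n$,

$$\ln(\ell_{n+1}/\ell_n)\ge-\Xi_n,\qquad\Xi_n=C+\sum_{k\in B_n\cup B_{n+1}}\chi_k.$$

By Lemma 1, the averages of $\Xi_n^2$ have upper limit at most $CL^2$.

*Conclusion.* For given $L$, Lemma 2 lets us take $\Gamma$ so large that steps with $|p_k|<R$ have upper density at most $L^{-5}$. On the event $\Delta\to0$, irregular blocks then have upper density at most $L^{-4}$. By (24) and the martingale strong law, the indices with $\ell_{n+1}<\mu\ell_n$ have upper density at most $\beta=L^{-4}+Je^{-cL}$.

The Cauchy–Schwarz inequality now gives, almost surely on this event,

$$\liminf_{n\to\infty}n^{-1}\ln\ell_n\ge(1-\beta)\ln\mu-CL\sqrt\beta.$$

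Fix $L$ so large that the right side is positive. But $\Delta\to0$ forces $\ell_n\to0$, so the event has probability zero. ∎

## IV. CONCLUSIONS

For unrestricted delay modulation, $|m_3|+|m_4|\le\alpha$ is the exact condition for global inverse synchronization. With a jittered clock and a strong master it gives way to $m_3^2+m_4^2<2\alpha^2\coth(\alpha h/2)$, which admits any slave gains if the clock is fast enough. In the same regime the master is chaotic, in the sense of a positive Lyapunov exponent. For $\alpha h\le1/3$, no larger bound holds for all clocked modulations.

The proofs use the random sample-and-hold structure, and we have not estimated $\Gamma_0$ numerically. They do not settle synchronization beyond (5) for moderate master gains or for exactly sinusoidal delays.
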